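\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill\rule{4pt}{8pt}\par\vspace{\baselineskip}}

\newtheorem{de}{Definition}[section]
\newtheorem{pr}[de]{Proposition}
\newtheorem{lm}[de]{Lemma}
\newtheorem{co}[de]{Corollary}
\newtheorem{re}[de]{Remark}
\newtheorem{te}[de]{Theorem}
\newtheorem{ex}[de]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\soc}{soc}
\def\ot{\otimes}
\def\ra{\rightarrow}
\def\al{\alpha}
\def\la{\lambda}
\def\veps{\varepsilon}
\def\Int{{\textstyle\int}}

\begin{document}
\title{On the rank of maps between spaces of integrals on coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D\u{a}sc\u{a}lescu, N\u{a}st\u{a}sescu and Toader, extending a result
of Iovanov, proved that over a right co-Frobenius coalgebra the
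dimension of a comodule of finite support bounds the dimension of its
space of integrals, from above for left comodules and from below for
right comodules. We strengthen these bounds to inequalities between
ranks of morphisms of arbitrary comodules. In this form they have a
converse: together with the finite dimensionality of the right
integrals of simple comodules, they characterize right co-Frobenius
coalgebras. Over such a coalgebra we compute the dimension of the space
of integrals of every infinite dimensional comodule. We also show that
a left or right semiperfect coalgebra is co-Frobenius as soon as either
one of the two original bounds holds on both sides. Examples show that
the hypotheses of these characterizations cannot be omitted.
\end{abstract}

\section{Introduction and preliminaries}

The integrals on a Hopf algebra, introduced by Larson and Sweedler
\cite{ls}, are governed by its coalgebra structure. They are unique up
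to a scalar by a theorem of Sullivan \cite{su}, and non-zero ones exist
precisely when the coalgebra is co-Frobenius \cite{lin}. Here a
coalgebra $C$ is right co-Frobenius if there is an injective morphism
of right $C^*$-modules $C\ra C^*$, and it is right semiperfect if every
simple left $C$-comodule has a finite dimensional injective envelope.
The first property implies the second \cite{lin}. For general
coalgebras both differ from their left versions, and ``co-Frobenius''
will mean left and right co-Frobenius.

Doi \cite{doi} observed that an integral is a morphism of comodules.
Accordingly, for a left comodule $M$ and a right comodule $N$ over any
coalgebra $C$, one denotes by $\int_{l,M}$ and $\int_{r,N}$ the spaces
of comodule morphisms $C\ra M$ and $C\ra N$. Their elements are the left
$M$-integrals and the right $N$-integrals on $C$. After work of
\c{S}tefan \cite{st} and of D\u{a}sc\u{a}lescu, N\u{a}st\u{a}sescu and
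Torrecillas \cite{dnt}, Iovanov \cite{i2} proved that a right
co-Frobenius coalgebra satisfies
\begin{equation}\label{old}
\dim\Int_{l,M}\leq\dim M,\qquad \dim N\leq\dim\Int_{r,N}
\end{equation}
for all finite dimensional $M$ and $N$. (Left and right integrals are
named the other way round in \cite{i2}.) These inequalities are called
the uniqueness and the existence of integrals. D\u{a}sc\u{a}lescu,
N\u{a}st\u{a}sescu and Toader \cite[Theorem 3.4]{dnto} extended them to
comodules of finite support, that is, to comodules over a finite
dimensional subcoalgebra of $C$. In the two-sided case there is a
converse: $C$ is co-Frobenius if and only if $\dim\int_{r,N}=\dim N$ for
all finite dimensional $N$ \cite[Theorem 2.1]{i2}; see \cite{ss} for a
related approach through Nakayama functors. In the one-sided case,
\cite{i2} shows that uniqueness of left integrals implies the right
co-Frobenius property if $C$ is already known to be right
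quasi-co-Frobenius. It also gives examples showing that neither
uniqueness nor existence suffices in general, even when assumed on both
sides.

Our aim is to free (\ref{old}) from any restriction on the comodules,
and to bring it to a form which is equivalent to $C$ being right
co-Frobenius. A morphism $f$ of left or right comodules induces, by
composition, a linear map $f_*$ between the spaces of integrals. Let
$f_\circ$ be the restriction of $f_*$ to the integrals of finite rank,
i.e.\ with finite dimensional image. We prove in Section \ref{secmain}
that $C$ is right co-Frobenius if and only if $\int_{r,T}$ is finite
dimensional for every simple right comodule $T$, and
\begin{equation}\label{new}
\rk g_\circ\leq\rk g,\qquad \rk f\leq\rk f_\circ
\end{equation}
for all morphisms $g$ of left comodules and $f$ of right comodules. The
identity morphisms of comodules of finite support give back
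(\ref{old}). Another equivalent condition is that
$\dim\int_{r,N}-\dim N$ be a finite and non-decreasing function of the
finite dimensional comodule $N$; the two-sided case is the one where
this function vanishes. The preparation is done in Section
\ref{secemb}, where we determine all coalgebras satisfying each of the
inequalities (\ref{new}). In Section \ref{secmain} we also compute the
dimension of the full space of integrals of every infinite dimensional
comodule over a right co-Frobenius coalgebra, which shows exactly when
the first inequality in (\ref{old}) fails.

In Section \ref{secsp} we ask how much the original inequalities
(\ref{old}) imply. We prove that a left or right semiperfect coalgebra
is co-Frobenius if integrals are unique on both sides, and also if they
exist on both sides. If the coradical and the spaces of integrals are
finite dimensional, existence on one side is enough. Section
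\ref{secex} contains three examples. The first shows that (\ref{old})
has no converse, even for pointed coalgebras that are semiperfect on
both sides, so the passage to ranks is necessary. The second shows that
(\ref{new}) has no converse without the finiteness condition. The third
shows that in the result on two-sided existence, semiperfectness cannot
be weakened to finite dimensionality of the spaces of integrals.

All vector spaces are over an arbitrary field $k$. Dimensions and ranks
are cardinal numbers, and $|X|$ is the cardinality of a set $X$. We put
$A=C^*$, and identify left (right) $C$-comodules with rational right
(left) $A$-modules. Morphisms of left and of right $A$-modules are
denoted by $\Hom_{A-}$ and $\Hom_{-A}$, or by $\Hom$ when the side is
clear. For a comodule $X$ we write $E(X)$ for its injective envelope in
the category of comodules, and $X^\vee=\Hom(X,A)$. Transposition gives
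natural isomorphisms
\begin{equation}\label{transp}
\Int_{l,M}\simeq (M^*)^\vee,\qquad \Int_{r,N}\simeq (N^*)^\vee
\end{equation}
for finite dimensional $M$ and $N$. Composition with the counit $\veps$
gives a natural isomorphism
\begin{equation}\label{cofree}
\Hom(X,C)\simeq X^*
\end{equation}
for every comodule $X$. Standard facts on comodules can be found in
\cite{dnr}, and on modules in \cite{af}.

\section{Embeddings between a coalgebra and its dual}\label{secemb}

Write $C=\oplus_{i\in I}E(S_i)$, where the $S_i$'s are simple left
comodules. By (\ref{cofree}), a simple left comodule $S$ occurs
$n(S)=\dim S/\dim\End(S)$ times among the $S_i$'s. Let $e_i\in A$ be
equal to $\veps$ on $E(S_i)$ and to zero on the other summands. The
$e_i$'s are orthogonal idempotents, almost all of them vanish on any
given element of $C$, and their sum is $\veps$. Hence
$M=\oplus_iMe_i$ for any left comodule $M$, and $N=\oplus_ie_iN$ for
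any right comodule $N$. We have
$$E(S_i)=e_iC,\qquad (e_iC)^*\simeq Ae_i,\qquad (Ce_i)^*\simeq e_iA,$$
and (\ref{cofree}) restricts to isomorphisms
\begin{equation}\label{homidem}
\Hom_{-A}(M,e_iC)\simeq (Me_i)^*,\qquad
\Hom_{A-}(N,Ce_i)\simeq (e_iN)^*.
\end{equation}
In particular $Me_i\neq0$ if and only if $S_i$ is a subquotient of $M$.
For a simple right comodule $T$, (\ref{homidem}) shows that
$\Hom(T,Ce_i)$ and $\Hom(T^*,S_i)$ have the same dimension. Thus the
injective right comodule $Ce_i$ has socle $S_i^*$, so
$Ce_i\simeq E(S_i^*)$. Finally, a right $N$-integral maps $e_iC$ to
$e_iN$, which gives an embedding
\begin{equation}\label{upper}
\Int_{r,N}\hookrightarrow \prod_{i\in I}\Hom_k(e_iC,e_iN).
\end{equation}

We begin with left integrals. The passage from simple to finite
dimensional comodules in the next proof is taken from \cite{i2}.

\begin{pr}\label{left}
The following are equivalent for a coalgebra $C$.\\
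{\rm (i)} $\dim\int_{l,S}\leq\dim S$ for every simple left comodule
$S$.\\
{\rm (ii)} $\rk g_\circ\leq\rk g$ for every morphism $g$ of left
comodules.\\
{\rm (iii)} $\Rat({}_AA)$ embeds in $C$ as a right comodule.\\
If they hold and $M$ has finite support, then every left $M$-integral
has finite rank.
\end{pr}
{\bf Proof:} Let $L=\Rat({}_AA)$. We have
$\int_{l,S}\simeq\Hom(S^*,L)$ and $\dim\Hom(S^*,C)=\dim S$. Thus (i)
says that no simple comodule has larger multiplicity in $\soc L$ than
in $\soc C$, in other words that $\soc L$ embeds in $C$. This is
equivalent to (iii), since $C$ is injective and $\soc L$ is essential
in $L$. Taking identity morphisms shows that (ii) implies (i).

Assume (i). As $M\mapsto\int_{l,M}$ is left exact, induction on the
length gives $\dim\int_{l,M}\leq\dim M$ for finite dimensional $M$. Let
$M$ be infinite dimensional, and choose a basis of $M$. It has $\dim M$
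finite subsets. Each of them generates a finite dimensional
subcomodule, and every integral of finite rank takes values in one of
these subcomodules. So for every $M$, the $M$-integrals of finite rank
form a space of dimension at most $\dim M$. Applying this to the image
of $g$, we get (ii).

For the last assertion, let $M$ be a comodule over a finite dimensional
subcoalgebra $D$, and let $K$ be the intersection of the kernels of all
left $D$-integrals on $C$. Since $D$ and $\int_{l,D}$ are finite
dimensional, so is $C/K$. As $M$ embeds in a direct sum of copies of
$D$, every left $M$-integral vanishes on $K$. \qed

For right integrals we need a way of producing embeddings into $A$.

\begin{lm}\label{embed}
Let $(S_\la)_\la$ be pairwise non-isomorphic simple left comodules. For
each $\la$, let $E_\la$ be a left comodule with socle $S_\la$, such that
every endomorphism of $S_\la$ extends to $E_\la$. If each restriction
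map $E_\la^\vee\ra S_\la^\vee$ has rank at least $\dim S_\la$, then
$\oplus_\la E_\la^{n(S_\la)}$ embeds in $A$ as a right $A$-module.
\end{lm}
{\bf Proof:} Fix $\la$, and put $S=S_\la$, $E=E_\la$, $n=n(S)$. The
space $S^\vee$ is a right vector space over the division algebra
$\End(S)$, and the extension property shows that the image of $E^\vee$
is a subspace of it. This subspace has dimension at least
$\dim S/\dim\End(S)=n$ over $\End(S)$. Choose $h_1,\ldots,h_n\in E^\vee$
whose restrictions to $S$ are independent over $\End(S)$, and let
$h_\la:E^n\ra A$ be the morphism with these components. A simple
submodule of $E^n$ is the image of a non-zero map
$(\al_1,\ldots,\al_n):S\ra S^n$. The composition of this map with
$h_\la$ is $\sum_th_t|_S\,\al_t\neq0$. So $h_\la$ kills no simple
submodule.

Let $h:\oplus_\la E_\la^{n(S_\la)}\ra A$ be the sum of the $h_\la$'s.
Since the $S_\la$'s are pairwise non-isomorphic, a simple submodule of
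the domain lies in a single summand $E_\la^{n(S_\la)}$. Hence the kernel
of $h$ is a comodule with zero socle, and it is zero. \qed

\begin{pr}\label{right}
The following are equivalent for a coalgebra $C$.\\
{\rm (i)} $\rk f_*\geq\dim T$ for every epimorphism $f:N\ra T$ of right
comodules, with $N$ finite dimensional and $T$ simple.\\
{\rm (ii)} $\rk f\leq\rk f_\circ$ for every morphism $f$ of right
comodules.\\
{\rm (iii)} Every finite dimensional subcoalgebra of $C$ embeds in $A$
as a right $A$-module.
\end{pr}
{\bf Proof:} Clearly (ii) implies (i). By (\ref{transp}), condition (i)
means that
\begin{equation}\label{restr}
\rk(Y^\vee\ra S^\vee)\geq\dim S
\end{equation}
whenever $S$ is a simple subcomodule of a finite dimensional left
comodule $Y$.

(i)$\Rightarrow$(iii) Let $D$ be a finite dimensional subcoalgebra. As
a left comodule, $D\simeq\oplus_\la E_\la^{n(S_\la)}$, where the
$S_\la$'s represent the simple left $D$-comodules and $E_\la$ is the
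injective envelope of $S_\la$ among $D$-comodules. By (\ref{restr}),
Lemma \ref{embed} applies.

(iii)$\Rightarrow$(ii) Let $f:N\ra N'$ be a morphism. Replacing $N'$ by
$f(N)$, we may assume that $f$ is surjective. Suppose first that $N$ is
finite dimensional. Then $N$ and $N'$ are comodules over a finite
dimensional subcoalgebra $D$. An embedding $D\ra A$ gives injective maps
$$X\simeq\Hom_{-A}(X^*,D)\longrightarrow\Hom_{-A}(X^*,A)\simeq\Int_{r,X},$$
natural in the finite dimensional right $D$-comodule $X$. Therefore
$\rk f\leq\rk f_*=\rk f_\circ$.

If $N$ is arbitrary and $f$ has finite rank, restrict $f$ to a finite
dimensional subcomodule which maps onto $N'$, and use the previous
case.

It remains to treat $f$ of infinite rank. Let $X$ be a finite
dimensional right comodule, and $X_0$ the sum of the images of all
$X$-integrals. The projection $p:X\ra X/X_0$ has $p_*=0$, so $p=0$ by
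the first case, and $X_0=X$. It follows that $N$ is the sum of the
images of its integrals of finite rank. Hence $N'$ is the sum of the
images of the elements of a basis of ${\rm Im}\,f_\circ$. These images
are finite dimensional and $N'$ is not, so $\dim N'\leq\rk f_\circ$.
\qed

\begin{re}{\rm
Differences of dimensions of Hom spaces were used to detect embeddings
by Kerkmann and Reineke \cite{kr}. For finite dimensional modules $X,Z$
over a finite dimensional algebra over an algebraically closed field,
they characterize in this way the existence of embeddings $X^r\ra Z^r$
for large $r$, and they show that one cannot always take $r=1$. In
Proposition \ref{right} no powers are needed, because $D$ is injective
over itself. The proof also shows that the conditions of the
proposition make $C$ a generator for the right comodules. That weaker
property is studied in \cite{ntv,i3,ht}.}
\end{re}

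\section{Integrals on right co-Frobenius coalgebras}\label{secmain}

When the spaces of right integrals are finite dimensional, the local
embeddings of Proposition \ref{right} can be replaced by a global one.
This gives our main theorem.

\begin{te}\label{main}
The following are equivalent for a coalgebra $C$.\\
{\rm (i)} $C$ is right co-Frobenius.\\
{\rm (ii)} $\rk g_\circ\leq\rk g$ for every morphism $g$ of left
comodules, $\rk f\leq\rk f_\circ$ for every morphism $f$ of right
comodules, and $\int_{r,T}$ is finite dimensional for every simple
right comodule $T$.\\
{\rm (iii)} For all finite dimensional right comodules $N'\subseteq N$,
$$\dim\Int_{r,N'}-\dim N'\;\leq\;\dim\Int_{r,N}-\dim N\;<\;\infty.$$
\end{te}
{\bf Proof:} (i)$\Rightarrow$(ii) The first inequality follows from
Proposition \ref{left}, since (\ref{old}) holds for simple comodules.
The second follows from Proposition \ref{right}, since $C$ itself
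embeds in $A$. As $C$ is right semiperfect, the spaces $e_iC$ are
finite dimensional, and then so is $\int_{r,T}$ by (\ref{upper}).

(ii)$\Rightarrow$(iii) By left exactness, $\int_{r,N}$ is finite
dimensional whenever $N$ is, and the projection $p:N\ra N/N'$ satisfies
\begin{equation}\label{rankp}
\rk p_*=\dim\Int_{r,N}-\dim\Int_{r,N'}.
\end{equation}
So (iii) is the inequality $\rk p\leq\rk p_*$.

(iii)$\Rightarrow$(i) By (\ref{rankp}), condition (i) of Proposition
\ref{right} holds, and hence so does (\ref{restr}). Let $S$ be a simple
left comodule, and let $Y$ range over the directed set of finite
dimensional subcomodules of $E(S)$ which contain $S$. The spaces
$Y^\vee$ are finite dimensional by (\ref{transp}), so
$$E(S)^\vee=\varprojlim Y^\vee\simeq\bigl(\varinjlim (Y^\vee)^*\bigr)^*.$$
Under this isomorphism, the restriction map $E(S)^\vee\ra S^\vee$ is the
transpose of the canonical map $(S^\vee)^*\ra\varinjlim(Y^\vee)^*$. The
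kernel of the latter is the directed union of the kernels of the maps
$(S^\vee)^*\ra(Y^\vee)^*$. It is equal to one of them, because
$(S^\vee)^*$ is finite dimensional. Therefore, for some $Y$,
$$\rk(E(S)^\vee\ra S^\vee)=\rk(Y^\vee\ra S^\vee)\geq\dim S.$$
Every endomorphism of $S$ extends to $E(S)$, and
$C\simeq\oplus_SE(S)^{n(S)}$, where $S$ runs over the isomorphism types
of simple left comodules. Lemma \ref{embed} now embeds $C$ in $A$ as a
right $A$-module. \qed

Taking identity morphisms in (ii), and using the last assertion of
Proposition \ref{left}, we obtain the following extension of
\cite[Theorem 3.4]{dnto}.

\begin{co}\label{all}
Let $C$ be right co-Frobenius, and let $M$ and $N$ be arbitrary left and
right comodules. The left $M$-integrals of finite rank form a space of
dimension at most $\dim M$, which is all of $\int_{l,M}$ if $M$ has
finite support. The right $N$-integrals of finite rank form a space of
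dimension at least $\dim N$.
\end{co}

The inequality $\dim N\leq\dim\int_{r,N}$ for arbitrary $N$ is not
stated in \cite{dnto}, but it can be read off from the proof given
there. We show next that for infinite dimensional comodules the
dimension of the full space of integrals can be found exactly.

\begin{lm}\label{card}
Let $(V_i)_i$ be an infinite family of non-zero vector spaces, and let
the $c_i$'s be positive integers. Then
$\dim\prod_iV_i^{c_i}=\prod_i|V_i|\geq|k|^{\aleph_0}$.
\end{lm}
{\bf Proof:} The space $V=\prod_iV_i^{c_i}$ contains a copy of
$k^{\mathbb N}$, which has dimension $|k|^{\aleph_0}$ by the
Erd\H{o}s--Kaplansky theorem \cite[Chapter IX]{jac}. Thus $\dim V$ is
infinite and at least $|k|$, so $\dim V=|V|=\prod_i|V_i|^{c_i}$. The
exponents do not affect the infinite factors. If the number $\kappa$ of
finite factors is infinite, they contribute $2^\kappa$ with or without
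the exponents. If $\kappa$ is finite, they are absorbed by the infinite
factors. \qed

Let $C$ be right co-Frobenius. By \cite[Proposition 3.1]{dnto}, applied
to the decompositions $C=\oplus_ie_iC=\oplus_iCe_i$, there is an
injective map $\phi:I\ra I$ with
\begin{equation}\label{phi}
e_iC\simeq e_{\phi(i)}A
\end{equation}
as right $A$-modules. These modules are finite dimensional, and taking
duals gives $Ce_{\phi(i)}\simeq Ae_i$.

\begin{te}\label{exact}
Let $C$ be a right co-Frobenius coalgebra.\\
{\rm (1)} For a left comodule $M$, let
$I(M)=\{j\in\phi(I)\mid Me_j\neq0\}$. Then
$$\dim\Int_{l,M}=\begin{cases}
\sum_{j\in I(M)}\dim Me_j&\mbox{if $I(M)$ is finite,}\\[1mm]
\prod_{j\in I(M)}|Me_j|&\mbox{otherwise.}\end{cases}$$
{\rm (2)} For an infinite dimensional right comodule $N$,
$$\dim\Int_{r,N}=\begin{cases}
\dim N&\mbox{if $N$ has finite support,}\\[1mm]
\prod_{i\in I}|e_iN|&\mbox{otherwise.}\end{cases}$$
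\end{te}
{\bf Proof:} (1) By (\ref{phi}) we have
$\int_{l,M}\simeq\prod_i\Hom(e_{\phi(i)}A,M)\simeq\prod_{j\in I(M)}Me_j$.
If $I(M)$ is infinite, apply Lemma \ref{card}.

(2) The right comodule $\oplus_iAe_i\simeq\oplus_iCe_{\phi(i)}$ is a
direct summand of $C$. Together with (\ref{upper}), this gives
embeddings
$$\prod_ie_iN\hookrightarrow\Int_{r,N}\hookrightarrow\prod_i(e_iN)^{c_i},
\qquad c_i=\dim e_iC<\infty.$$
If almost all $e_iN$ are zero, both products have dimension $\dim N$.
Otherwise both have dimension $\prod_i|e_iN|$, by Lemma \ref{card}.

It remains to see that the first case occurs exactly when $N$ has
finite support. If $N$ has finite support, almost all $e_i$'s vanish on
its coefficients, hence annihilate $N$. Conversely, if $N=eN$ for a
finite sum $e$ of $e_i$'s, then the coaction maps $N$ into $N\ot eC$.
As $eC$ is finite dimensional, $N$ has finite support. \qed

\begin{co}\label{small}
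Let $C$ be a right co-Frobenius coalgebra.\\
{\rm (1)} Let $M$ be a left comodule with $\dim M<|k|^{\aleph_0}$, for
example one of countable dimension. Then $\dim\int_{l,M}\leq\dim M$ if
and only if $M$ has only finitely many non-isomorphic simple
subquotients $S$ with $\int_{l,S}\neq0$.\\
{\rm (2)} Let $N$ be a right comodule with
$\aleph_0\leq\dim N<|k|^{\aleph_0}$. Then $\dim\int_{r,N}=\dim N$ if and
only if $N$ has finite support.\\
{\rm (3)} The inequality $\dim\int_{l,M}\leq\dim M$ holds for all left
comodules if and only if $C$ is finite dimensional.
\end{co}
{\bf Proof:} By Theorem \ref{exact}, a simple left comodule $S$ has
$\int_{l,S}\neq0$ if and only if $S\simeq S_j$ for some $j\in\phi(I)$.
So the condition in (1) says that $I(M)$ is finite. Now (1) and (2)
follow from Theorem \ref{exact} and the lower bound in Lemma
\ref{card}. If $C$ is finite dimensional, all comodules have finite
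support. If it is not, then $\int_{l,C}\simeq C^*$ has larger dimension
than $C$. This proves (3). \qed

\section{Existence and uniqueness of integrals on semiperfect
coalgebras}\label{secsp}

We return to inequalities between dimensions. We say that $C$ satisfies
$(U_l)$, respectively $(E_l)$, if $\dim\int_{l,M}\leq\dim M$,
respectively $\dim\int_{l,M}\geq\dim M$, for all finite dimensional left
comodules $M$. The conditions $(U_r)$ and $(E_r)$ are defined in the
same way for right comodules. A right co-Frobenius coalgebra satisfies
$(U_l)$ and $(E_r)$, and Iovanov \cite{i2} showed that it is also left
semiperfect. The latter fact holds, in a quantitative form, under
either of the two conditions.

\begin{pr}\label{ineq}
Let $C$ be a right semiperfect coalgebra satisfying $(U_l)$ or $(E_r)$.
Then $\dim E(S^*)\leq\dim E(S)$ for every simple left comodule $S$. In
particular $C$ is left semiperfect.
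\end{pr}
{\bf Proof:} We have to show that $\dim Ce_j\leq\dim e_jC$ for any
$j\in I$.

Assume $(U_l)$. Each $Ae_i\simeq(e_iC)^*$ is finite dimensional and
rational. By Proposition \ref{left}, the left module $P=\oplus_iAe_i$
embeds in $C$, so $e_jP$ embeds in $e_jC$. Since
$e_jAe_i\simeq(e_iCe_j)^*$, we get
\begin{equation}\label{count}
\dim Ce_j=\sum_i\dim e_iCe_j=\dim e_jP\leq\dim e_jC.
\end{equation}

Assume $(E_r)$. If $N$ is a finite dimensional subcomodule of $Ce_j$,
then (\ref{homidem}) gives
$$\dim N\leq\dim\Int_{r,N}\leq\dim\Hom_{A-}(C,Ce_j)=\dim e_jC.$$
As $Ce_j$ is the directed union of these $N$'s, the claim follows. \qed

The case of equality is rigid. The dimension count with transposes in
the next proof is in the manner of Auslander and Reiten \cite{ar}.

\begin{te}\label{rigid}
Let $C$ be a right semiperfect coalgebra satisfying $(U_l)$ or $(E_r)$.
Then $C$ is co-Frobenius if and only if $\dim E(S^*)=\dim E(S)$ for
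every simple left comodule $S$.
\end{te}
{\bf Proof:} If $C$ is co-Frobenius, the equalities follow from
Proposition \ref{ineq} and its version for the other side. Conversely,
assume that $\dim Ce_i=\dim e_iC$ for all $i$. Then $Ae_i$ and $e_iA$
are rational modules of the same finite dimension.

We first show that $(E_r)$ implies $(U_l)$. Let $X$ be a finite
dimensional rational left $A$-module. Since $X=\oplus_ie_iX$, there is
an exact sequence $P_1\ra P_0\ra X\ra0$, where $P_0$ and $P_1$ are
finite direct sums of modules $Ae_i$. The modules $P_t^\vee$ are
rational, $\dim P_t^\vee=\dim P_t$, and $P_t^{\vee\vee}\simeq P_t$
naturally. Let $Y$ be the cokernel of $P_0^\vee\ra P_1^\vee$, a finite
dimensional rational right $A$-module. We have exact sequences
$$0\ra X^\vee\ra P_0^\vee\ra P_1^\vee\ra Y\ra0,\qquad
0\ra Y^\vee\ra P_1\ra P_0\ra X\ra0.$$
Adding the two alternating sums of dimensions, we obtain
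$$(\dim X^\vee-\dim X)+(\dim Y^\vee-\dim Y)=0.$$
By $(E_r)$ and (\ref{transp}) the second term is non-negative. So
$\dim X^\vee\leq\dim X$, which is $(U_l)$.

Thus $(U_l)$ holds in both cases, and $P=\oplus_iAe_i$ embeds in $C$.
We now have equality in (\ref{count}), so the embedding maps $e_jP$
onto $e_jC$ for every $j$, and it is an isomorphism. Hence
$C\simeq P\subseteq A$ as left modules, and $C$ is left co-Frobenius.
Moreover $\oplus_iAe_i\simeq\oplus_iCe_i$, and all the summands are
finite dimensional and indecomposable. Azumaya's theorem
\cite[Theorem 12.6]{af} gives a permutation $\psi$ of $I$ with
$Ae_i\simeq Ce_{\psi(i)}$. Taking duals, $e_iC\simeq e_{\psi(i)}A$.
Therefore $C\simeq\oplus_ie_iA\subseteq A$ as right modules, and $C$ is
also right co-Frobenius. \qed

\begin{co}\label{pairs}
The following are equivalent for a coalgebra $C$ which is left or right
semiperfect.\\
{\rm (i)} $C$ is co-Frobenius.\\
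{\rm (ii)} $C$ satisfies $(U_l)$ and $(U_r)$.\\
{\rm (iii)} $C$ satisfies $(E_l)$ and $(E_r)$.
\end{co}
{\bf Proof:} A co-Frobenius coalgebra satisfies all four conditions.
For the converses, we may assume by symmetry that $C$ is right
semiperfect. Under (ii) or (iii), Proposition \ref{ineq} shows that $C$
is left semiperfect and $\dim E(S^*)\leq\dim E(S)$ for all $S$. Its
version for the other side then gives the opposite inequalities, and
Theorem \ref{rigid} applies. \qed

\begin{re}{\rm
This settles all six pairs among the four conditions for semiperfect
coalgebras. The pairs $(U_l),(E_l)$ and $(U_r),(E_r)$ imply that $C$ is
co-Frobenius by \cite[Theorem 2.1]{i2}, and two more pairs do so by
Corollary \ref{pairs}. The remaining two are those satisfied by
one-sided co-Frobenius coalgebras. Example \ref{ex1} shows that they do
not imply even the one-sided property.}
\end{re}

If there are only finitely many simple comodules, the monotonicity in
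Theorem \ref{main}(iii) is needed only for $N'=0$.

\begin{co}\label{finite}
Let $C$ be a coalgebra with finite dimensional coradical. Then
$\dim N\leq\dim\int_{r,N}<\infty$ for all finite dimensional right
comodules $N$ if and only if $C$ is finite dimensional and $C^*$ is a
Frobenius algebra.
\end{co}
{\bf Proof:} The ``if'' part is clear from (\ref{transp}) and
(\ref{cofree}). Assume the inequalities, and let $R=\Rat(A_A)$. There
are finitely many simple left comodules $S$, and each $\Hom(S,R)=S^\vee$
is finite dimensional. So $\soc R$ is finite dimensional, and there is
a finite dimensional subcoalgebra $D$ with $D^\perp\cap\soc R=0$. Then
$D^\perp\cap R$ is a rational submodule with zero socle, so it is zero.
Thus $R$ embeds in $D^*$ and is finite dimensional.

For any finite dimensional subcoalgebra $H$ of $C$, the right
$A$-module $H^*$ is cyclic, so
$$\dim H\leq\dim\Int_{r,H}=\dim\Hom_{-A}(H^*,R)\leq\dim R.$$
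Hence $C$ is finite dimensional. Since
$\sum_i\dim Ce_i=\dim C=\sum_i\dim e_iC$, all the inequalities of
Proposition \ref{ineq} are equalities. By Theorem \ref{rigid}, $C$ is
co-Frobenius, so $C\simeq C^*$ as $C^*$-modules. \qed

\section{Some examples of integrals on pointed coalgebras}\label{secex}

The examples of this section test the hypotheses of Theorem \ref{main}
and Corollary \ref{pairs}. When $C$ is given by a basis, we use the
same symbols for the dual basis, so $A$ consists of all formal, possibly
infinite, linear combinations of these symbols. The group-like elements
then give the idempotents $e_i$ of Section \ref{secemb}.

\begin{ex}\label{ex1}
There is a pointed, left and right semiperfect coalgebra which
satisfies {\rm (\ref{old})} for all comodules of finite support, but is
not right co-Frobenius.
\end{ex}
{\bf Proof:} Put $d_n=2^n-1$. Let $C$ have a basis consisting of
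group-like elements $e_n$ $(n\geq0)$, and of elements $x_{n,a}$
$(n\geq1,\ 1\leq a\leq d_n)$ and $z_n$ $(n\geq2)$ with zero counit and
\begin{align*}
\Delta(x_{n,a})&=e_n\ot x_{n,a}+x_{n,a}\ot e_{n-1},\\
\Delta(z_n)&=e_n\ot z_n+\sum_{a\leq d_{n-1}}x_{n,a}\ot x_{n-1,a}
+z_n\ot e_{n-2}.
\end{align*}
In $A$ we have $x_{n,a}x_{n-1,a}=z_n$ for $a\leq d_{n-1}$, and all other
products of $x$'s and $z$'s are zero. The module $Ae_n$ has basis
$e_n,x_{n+1,a},z_{n+2}$. The module $e_nA$ has basis $e_n,x_{n,a},z_n$,
where undefined symbols are omitted. So $C$ is left and right
semiperfect, and $\dim e_nA\leq d_n+2$.

Let $J$ be the radical of $A$, and $S_n$ the simple comodule at $e_n$.
By (\ref{transp}), $\int_{l,S_n}\simeq\{y\in e_nA\mid Jy=0\}$. Left
multiplication by the elements $x_{n+1,a}$ shows that this space is
$kz_n$ for $n\geq2$, and zero otherwise. Proposition \ref{left} gives
the first inequality in (\ref{old}).

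On the other side, $S_n^\vee\simeq\{y\in Ae_n\mid yJ=0\}$ contains
$z_{n+2}$ and all $x_{n+1,a}$ with $a>d_n$. Hence
$$\dim S_n^\vee\geq d_{n+1}-d_n+1=d_n+2\geq\dim e_nA.$$
Let $Y$ be a finite dimensional left comodule, and write
$Y/YJ\simeq\oplus_nS_n^{t_n}$. Then $Y$ is a quotient of
$\oplus_n(e_nA)^{t_n}$, so
$$\dim Y\leq\sum_nt_n\dim e_nA\leq\dim(Y/YJ)^\vee\leq\dim Y^\vee.$$
This is $(E_r)$. Since $C$ is left semiperfect, the socle of an
infinite dimensional right comodule $N$ has $\dim N$ simple summands.
Each of them has a non-zero integral, so $\dim N\leq\dim\int_{r,N}$ in
this case too.

Finally $\dim E(S_0)=\dim Ae_0=3$, while the modules $e_nA$ have
dimensions $1,2,5,9,\ldots$. By (\ref{phi}), $C$ is not right
co-Frobenius. \qed

The next example is in the spirit of the coalgebras of \cite{i3,ht},
which generate their comodules without being quasi-co-Frobenius.

\begin{ex}\label{ex2}
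There is a connected coalgebra which satisfies both inequalities
{\rm (\ref{new})} for all morphisms, but is not right co-Frobenius.
\end{ex}
{\bf Proof:} We construct connected graded algebras
$k[x]=B_0\subset B_1\subset\cdots$ with finite dimensional homogeneous
components, where $\deg x=1$, together with graded algebra retractions
$\pi_n:B_n\ra k[x]$. Given $B_n$, let $W_n=(B_n/B_n^{>n})^*$, where
$B_n^{>n}$ is the part of degree greater than $n$. This is a graded
right $B_n$-module by $(w\cdot a)(b)=w(ab)$, and we shift its grading so
that it lies in degrees $n+1,\ldots,2n+1$. Make $k[x]\ot W_n$ a
$B_n$-bimodule, with the left action on $k[x]$ through $\pi_n$ and the
right action on $W_n$. Let
$$B_{n+1}=B_n\oplus(k[x]\ot W_n)$$
be the trivial extension, in which the second summand has square zero,
and extend $\pi_n$ by zero on that summand.

The union $B$ of these algebras agrees with $B_n$ in degrees at most
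$n$. Let $C$ be the graded dual of $B$, so that $A$ is the product of
the homogeneous components of $B$. Every finite dimensional
subcoalgebra of $C$ lies in some $D_n=(B/B^{>n})^*$, and $D_n\simeq W_n$
as right $B_n$-modules.

For $m\geq n$, the summand $k[x]\ot W_m$ annihilates $D_n$, because it
lies in degrees greater than $n$. It also annihilates the subspace
$1\ot W_n$ of $B$ on the right: for $m=n$ it has square zero, and for
$m>n$ we have $\pi_m(1\ot W_n)=0$. Thus $1\ot W_n\simeq D_n$ as right
$B$-modules. Both are annihilated by $B^{>n}$, so $1\ot W_n$ is a right
ideal of $A$ isomorphic to $D_n$. Proposition \ref{right} gives the
second inequality in (\ref{new}).

Left multiplication by $x$ is injective on $B$, hence on $A$, whereas
$x$ acts nilpotently on every finite dimensional comodule. So
$\Rat({}_AA)=0$, and Proposition \ref{left} gives the first inequality.
But $C$ is connected and infinite dimensional, so it is not right
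semiperfect. \qed

The coalgebra with dual algebra $k[[x]]$ satisfies $(U_l)$ and $(U_r)$,
since its finite dimensional comodules have no non-zero integrals. So
semiperfectness is needed in Corollary \ref{pairs}(ii). For part (iii)
one might hope, in view of Theorem \ref{main} and Corollary
\ref{finite}, that finite dimensionality of the spaces of integrals is
enough. This is false.

\begin{ex}\label{ex3}
There is a pointed coalgebra, neither left nor right semiperfect, over
which every finite dimensional left or right comodule $X$ has a space
of integrals of finite dimension at least $\dim X$.
\end{ex}
{\bf Proof:} For $j\in{\mathbb Z}$ put $c(j)=|j|+1$, and let $w_j$ be a
positive integer, to be chosen later. Consider the quiver with vertex
set ${\mathbb Z}$ and the following arrows: one arrow $i\ra i+1$ for each
$i$, and two arrows $u_{j,\al},v_{j,\al}$ from $c(j)$ to $-c(j)$ for
each $j$ and each $1\leq\al\leq w_j$. Paths are read from left to
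right. For $i\leq j$, let $[i,j]$ be the path
$i\ra i+1\ra\cdots\ra j$. Let ${\cal B}$ consist of all the paths
$[i,j]$, together with
$$u_{j,\al}[-c(j),i]\quad(-c(j)\leq i\leq j),\qquad
[i,c(j)]v_{j,\al}\quad(-j\leq i\leq c(j)).$$
This set is closed under subpaths, so it spans a subcoalgebra $C$ of the
path coalgebra. The paths $[i,j]$ show that all $e_jA$ and $Ae_j$ are
infinite dimensional, so $C$ is semiperfect on neither side. Reversing
paths, changing the sign of the vertices and exchanging $u_{j,\al}$ with
$v_{j,\al}$ defines an anti-automorphism of $C$. By (\ref{transp}), it is
therefore enough to prove that $\dim Y\leq\dim Y^\vee<\infty$ for every
finite dimensional rational right $A$-module $Y$.

If $Y$ is the simple module at $j$, then an element of
$Y^\vee\subseteq Ae_j$ can involve only paths which end at $j$ and
cannot be prolonged to the right within ${\cal B}$. These are the paths
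$u_{j,\al}[-c(j),j]$, and the paths $[i,c(l)]v_{l,\al}$ with $-c(l)=j$.
There are finitely many of them. By left exactness, $Y^\vee$ is finite
dimensional for every $Y$.

Let $Q_j\subset{\cal B}$ consist of the paths
$$[-c(j)-1,j],\qquad u_{l,\al}[-c(l),j]\quad(-c(l)\leq j\leq l),\qquad
v_{l,\al}\quad(-c(l)=j).$$
A path of ${\cal B}$ ending at $j$ is either a terminal segment of
$[-c(j),j]$, or has a terminal segment in $Q_j$. Let $q_{ij}$ be the
number of paths in $Q_j$ which start at $i$, and order ${\mathbb Z}$ as
$0,-1,1,-2,2,\ldots$. The first path of $Q_j$ starts at $i=-|j|-2$. Each
of the others starts at $i=|l|+1$, and then $-i\leq j<i$. So $q_{ij}=0$
unless $j$ precedes $i$. Moreover $q_{ij}$ is finite, and depends only
on the $w_l$'s with $l$ preceding $i$. We can therefore define the
$w_i$'s recursively by
$$w_i=1+\sum_jq_{ij}w_j.$$

Given $Y$, let $Y_j=\sum_{q\in Q_j}Yq\subseteq Ye_j$. Then
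$\dim Y_j\leq\sum_iq_{ij}\dim Ye_i$. For a linear form $\la$ on $Ye_j$
which vanishes on $Y_j$, and for $1\leq\al\leq w_j$, define
$$h:Y\ra u_{j,\al}A,\qquad
h(y)=\sum_{i=-c(j)}^{j}\la(y[i,j])\,u_{j,\al}[-c(j),i].$$
This map commutes with the idempotents. If $b$ is the arrow $m\ra m+1$
with $-c(j)\leq m<j$, then $h(yb)$ and $h(y)b$ are both equal to
$\la(y[m,j])\,u_{j,\al}[-c(j),m+1]$. For any other arrow $b$ both are
zero, since $\la$ vanishes on $Y_j$. As $Y$ and $u_{j,\al}A$ are
rational, $h$ is $A$-linear.

The form $\la$ is recovered from $h$ as the coefficient of
$u_{j,\al}[-c(j),j]$, and the sum of the right ideals $u_{j,\al}A$ is
direct. Therefore
\begin{align*}
\dim Y^\vee&\geq\sum_jw_j(\dim Ye_j-\dim Y_j)\\
&\geq\sum_i\Bigl(w_i-\sum_jq_{ij}w_j\Bigr)\dim Ye_i=\dim Y,
\end{align*}
as required. \qed

\end{document}
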